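\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbf E}
\newcommand\Var{\mathbf{Var}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Imm{\operatorname{Im}}
\newcommand\dv{\operatorname{div}}
\newcommand\R{\mathbb R}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
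\newcommand\cN{\mathcal N}
\newcommand\cL{\mathcal L}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Anderson Hamiltonian's Eigenvalue Count]{The Anderson Hamiltonian's Eigenvalue Count at High Energies: Small Times, Intersections, and Hyperuniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\in\{1,2,3\}$, let $\xi$ be a white noise on $\R^d$, and let $V$ be a mildly regular potential comparable to $|x|^\kappa$. Let $N(\la)$ count the eigenvalues below $\la$ of the renormalized operator $-\Delta+V+\sigma\xi$. We prove that $\Var[N(\la)]/\E[N(\la)]$ tends to zero as $\la\to\infty$, at least as fast as an explicit power of $\la$ that depends only on $d$. For these potentials, this establishes the half-line hyperuniformity conjectured by Djellouli and Gaudreau Lamarre. We also show that the ratio is not $o(\la^{d/2-2})$. The proof has three ingredients:\\
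(1) {\bf Small times:} The flat solution of the parabolic Anderson model conjugates the noise away.\\
(2) {\bf Intersections:} The variance is bounded by an intersection functional of spectral projections.\\
(3) {\bf Level repulsion:} An inequality for Gaussian matrices with arbitrary mean bounds this functional in arbitrarily narrow energy windows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Let $d\in\{1,2,3\}$ and $\sigma>0$, and let $\xi$ be a standard Gaussian white noise on $\R^d$. Given a confining potential $V$, consider the Anderson Hamiltonian
\begin{equation}\label{eq:H}
H=-\Delta+V+\sigma\xi,
\end{equation}
which must be renormalized when $d\geq2$. Its eigenvalues $\la_1\leq\la_2\leq\cdots$ are constructed in Section \ref{sec:construction}. We study their counting function and its variance-to-mean ratio:
\[N(\la)=\#\{k:\la_k\leq\la\},\qquad \mathsf F(\la)=\frac{\Var[N(\la)]}{\E[N(\la)]}.\]
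A Poisson process has $\mathsf F\equiv1$. The spectrum is called \emph{half-line hyperuniform} if $\mathsf F(\la)\to0$ as $\la\to\infty$.

For $d\leq2$, Djellouli and Gaudreau Lamarre \cite{DGL} showed that the corresponding ratio for the smooth statistic $\Tr[\e^{-tH}]$ is of order $t^{2-d/2}$ as $t\to0$. (Their operator is $-\frac12\Delta+V+\xi$, which differs from \eqref{eq:H} only by constant factors.) In \cite[Section 1.5.1]{DGL}, they conjectured that $\mathsf F(\la)\to0$ for $d=1,2,3$, at an explicit rate depending on $d$, and they posed the following:

\begin{problem}\label{prob:main}
Construct $N(\la)$ for $d=1,2,3$, and decide whether it is half-line hyperuniform.
\end{problem}

\subsection{Main Result}

We work with the following potentials:

\begin{assumption}\label{ass}
$V:\R^d\to\R$ is measurable, and there are $\kappa,c,C>0$ such that
\begin{align}
\label{eq:growth}
&c|x|^\kappa-C\leq V(x)\leq C(1+|x|^\kappa),&&x\in\R^d,\\
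\label{eq:regular}
&|V(x)-V(x')|\leq C\big(1+|x|^\kappa|x-x'|\big),&&|x-x'|\leq1.
\end{align}
\end{assumption}

This includes $|x|^\kappa$ for every $\kappa>0$, and all its bounded perturbations.

\begin{notation}
We write $f\lesssim g$ if $f\leq Cg$ for all large $\la$, and $f\asymp g$ if $f\lesssim g\lesssim f$. We set
\[\nu=\frac d2+\frac d\kappa,\qquad\gamma_1=\frac1{800},\qquad\gamma_2=\frac1{400},\qquad\gamma_3=\frac1{12000}.\]
\end{notation}

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$ and $\sigma>0$, and let $V$ satisfy Assumption \ref{ass}. Then $\E[N(\la)]\asymp\la^\nu$, and
\begin{equation}\label{eq:upper}
\mathsf F(\la)\lesssim(\log\la)^{3d}\,\la^{-\gamma_d}.
\end{equation}
In particular, the spectrum of $H$ is half-line hyperuniform. In the other direction,
\begin{equation}\label{eq:lower}
\limsup_{\la\to\infty}\la^{2-d/2}\,\mathsf F(\la)>0.
\end{equation}
\end{theorem}

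\begin{remark}
The bound \eqref{eq:upper} holds at every large energy, with no averaging in $\la$. The proof does not need to know whether the eigenfunctions are localized.
\end{remark}

\subsection{Interpretation}

We give an informal account of the difficulty and of the proof. At energy $\la$ the wavelength is $\la^{-1/2}$, and the classically allowed region contains about $\la^\nu$ cells of that size. If each cell may change $N(\la)$ by $O(1)$, then one gets $\Var[N(\la)]\lesssim\la^\nu$, which is exactly the Poisson order. Any improvement forces the averaged density of states to be $o(\la^{d/4+d/\kappa})$; see \eqref{eq:score}. This is smaller than what Wegner's argument \cite{Wegner} gives on such cells. The relevant energy windows shrink as $\la$ grows, whereas a heat trace at time $1/\la$ averages over a window of width $\la$.

A related work is the analysis by Gaudreau Lamarre and Pan \cite{GLP} of the parabolic Anderson model (PAM) with flat initial data. They show that, by scaling, small time acts as weak coupling even after renormalization. They also show that the variance of the total mass is carried by a mutual intersection local time integrated over space. We use the former idea in the first of the following three steps; the latter has an analogue in the second.
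\begin{enumerate}
\item {\bf Small times:} Up to time $1/\la$, the flat solution of the PAM stays close to $1$. Dividing by its time average turns $H$ into a small perturbation of $-\Delta+V$ at the scale of the wavelength. This is a pathwise statement, so it survives in $d=3$, where the semigroup has no moments.
\item {\bf Intersections:} The variance produced by a block of $R^d$ cells is bounded in terms of
\[\int P(y,y)^2\dd y=\sum_{k,l}\int u_k(y)^2u_l(y)^2\dd y,\]
where $P$ projects onto the eigenfunctions $u_k$ in a narrow window. This functional plays the role of the integrated intersection local time in \cite{GLP}.
\item {\bf Level repulsion:} The same overlaps $\int u_k^2u_l^2$ set the strength with which the noise pushes eigenvalues apart. A Gaussian integration by parts therefore bounds them, whatever the environment outside the block.
\end{enumerate}
The block supports about $R^{d-1}$ waves of energy $\la$. In its simplest form, step (3) bounds the block's variance by $R^{3(d-1)/2}$. This is less than $R^d$ when $d<3$, and equal to it when $d=3$. In that critical case we gain a small power from the fact that such waves cannot concentrate on a few cells.

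\subsection{Limitations}

We do not determine the exact decay rate of $\mathsf F$, and we have not tried to optimize $\gamma_d$. The growth condition \eqref{eq:growth} is the one under which the heat trace ratio is computed in \cite{DGL}. Condition \eqref{eq:regular} is additional: it prevents $V$ from oscillating by a multiple of $\la$ within one wavelength.

\subsection{Earlier Works}

The operator $-\Delta+\xi$ on a box was constructed by Allez and Chouk \cite{AC} and by Labb\'e \cite{Labbe}. Weyl laws were proved by Mouzard \cite{Mouzard} and by Matsuda and van Zuijlen \cite{MvZ}; they give the leading order of the counting function. Variances of heat traces were estimated in \cite{GGL} for $d=1$ and in \cite{DGL} for $d\leq2$. When $d=1$, oscillation theory offers other ways to study $N$, so the main content of Theorem \ref{thm:main} lies in $d=2,3$. There, we know of no earlier proof that $\mathsf F(\la)\to0$.

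Several of our tools are borrowed. Removing the noise by a multiplicative change of unknown goes back to Hairer and Labb\'e \cite{HL15} and is central in \cite{MvZ}. Our version resembles the landscape transform of \cite{ADFJM}. The use of Gaussian integration by parts with the Poincar\'e inequality to derive a self-consistent equation is standard in random matrix theory \cite{PS}. Fourier restriction bounds were applied to the weakly disordered Anderson model by Schlag, Shubin and Wolff \cite{SSW}, and were combined with self-consistent equations by Black, Drogin and Hern\'andez \cite{BDH}.

\subsection{Organization and Main Technical Contributions}

Section \ref{sec:construction} constructs $N$, and Section \ref{sec:open} lists open problems. Section \ref{sec:tools} states and proves four estimates. The main new one is Proposition \ref{prop:matrix}, the inequality behind step (3). Section \ref{sec:variance} contains the other new ingredient, a reduction of each block to that finite-dimensional setting. Section \ref{sec:limits} removes the cutoffs and proves \eqref{eq:lower}.

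\section{Construction of the Counting Function}\label{sec:construction}

Fix a smooth even probability density $\varrho$ supported in the unit ball. For $\eps\in(0,1]$, let $\xi_\eps=\xi*\eps^{-d}\varrho(\cdot/\eps)$. On $D_L=(-L,L)^d$, with Dirichlet boundary condition, consider
\[H_{L,\eps}=-\Delta+V+\sigma\xi_\eps+C_\eps,\]
and let $N_{L,\eps}$ be its counting function. We use the following result of Labb\'e \cite{Labbe} (see also \cite{HsuLabbe}). There are constants $C_\eps$, independent of $L$, such that for $V=0$ the operators $H_{L,\eps}$ converge in probability as $\eps\to0$, in the norm resolvent sense and together with each eigenvalue. The limit is bounded below and has compact resolvent.

Since $V$ is bounded on $D_L$, the same holds with $V$ present. Let $\la_k^L$ be the $k$th eigenvalue of the limit. It is nonincreasing in $L$ by domain monotonicity.

\begin{definition}
We set $\la_k=\lim_{L\to\infty}\la_k^L$ and $N(\la)=\#\{k:\la_k\leq\la\}$.
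\end{definition}

\begin{proposition}\label{prop:construction}
Almost surely, $\la_1>-\infty$ and $\la_k\to\infty$. Each $N(\la)$ has moments of all orders. For all but countably many $\la$, one has $N_{L,\eps}(\la)\to N(\la)$ in $L^2$ when $\eps\to0$ and then $L\to\infty$.
\end{proposition}

The proof is in Section \ref{sec:limits}.

\section{Open Problems}\label{sec:open}

\begin{openproblem}
Let $V=|x|^\kappa$ and $d\in\{2,3\}$. Is $\mathsf F(\la)\asymp\la^{d/2-2}$, as suggested by \eqref{eq:lower} and the heat trace asymptotics of \cite{DGL}?
\end{openproblem}

A sharp answer is presumably needed for the second conjecture of \cite{DGL}, on the correlation between $N(\la)$ and $N(\mu)$. We do not address that conjecture.

\begin{openproblem}
Does $\mathsf F(\la)\to0$ under \eqref{eq:growth} alone?
\end{openproblem}

\section{Main Estimates and Proof Architecture}\label{sec:tools}

\subsection{Main Statements}

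\subsubsection{Small Times}

We use the following form of Meyers' estimate \cite{Meyers}. Here $B_r$ is the ball of radius $r$ about the origin.

\begin{lemma}\label{lem:meyers}
There is $\delta_0\in(0,1/2)$ with the following property. If $|\phi-1|\leq\delta_0$, $q$ is bounded, and $-\dv(\phi^2\nabla v)+qv=f$ in $B_2\subset\R^d$, then
\[\|v\|_{W^{1,6}(B_1)}\leq C\big(\|v\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}\big),\]
where $C$ depends only on an upper bound for $\|q\|_\infty$.
\end{lemma}

The next proposition is the only estimate that we take from singular stochastic PDE.

\begin{proposition}\label{prop:pam}
There are random variables $\La_z\geq\delta_0^{-5}$, indexed by $z\in\mathbb Z^d$ and depending on $\eps$, with $\sup_{z,\eps}\E[\La_z^p]<\infty$ for all $p$, such that the following holds. For each $\La\geq\La_z$, there are smooth functions $\phi,\beta$ on $z+[-4,4]^d$ with
\[(-\Delta+\sigma\xi_\eps+C_\eps)\phi=\beta\phi,\qquad|\phi-1|\leq\La^{-1/5},\qquad|\beta|\leq\La^{4/5}.\]
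\end{proposition}

We will use it through the identity
\begin{equation}\label{eq:conjugate}
\phi\,H_{L,\eps}(\phi v)=-\dv(\phi^2\nabla v)+\phi^2(V+\beta)v.
\end{equation}

\subsubsection{Global Bounds}

\begin{notation}
From now on $\la$ is large, $\eps\leq1/\la$, $\ell=A\la^{1/\kappa}$, and $L\geq2\ell$. The constant $A$ is fixed in Section \ref{sec:proofglobal}. We write $\cN=N_{L,\eps}$ and $\cN^0=N_{\ell,\eps}$. All estimates are uniform in $L$ and $\eps$. A quantity is \emph{negligible} if it is $O(\la^{-p})$ for every $p$.
\end{notation}

\begin{proposition}\label{prop:global}\leavevmode
\begin{enumerate}
\item For every $p$, one has $\E[N_{L,\eps}(\mu)^p]^{1/p}\leq C_p\mu^\nu$ for all $\mu\geq1$, $L>0$ and $\eps\leq1$. The negative part of the lowest eigenvalue of $H_{L,\eps}$ is tight in $(L,\eps)$. Moreover, $\E[\cN(\la)]\gtrsim\la^\nu$.
\item For every $\mu$,
\begin{equation}\label{eq:score}
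\frac{\mathrm d}{\mathrm d\mu}\E[\cN^0(\mu)]\leq C\la^{d/(2\kappa)}\sqrt{\Var[\cN^0(\mu)]}.
\end{equation}
\item The quantity $\sup_{\mu\in[0,\la]}\E[(\cN(\mu)-\cN^0(\mu))^2]$ is negligible. So is the probability that $H_{L,\eps}$ has an eigenvalue within $\la\e^{-(\log\la)^2/4}$ of $\la$.
\end{enumerate}
\end{proposition}

\subsubsection{Waves in a Block}\label{sec:block}

Fix $x_0\in D_{\ell+2}$, and let $z\in\mathbb Z^d$ be a lattice point nearest to it. In the variable $y=\sqrt\la(x-x_0)$, the operator $(H_{L,\eps}-\la)/\la$ becomes
\[\cL=-\Delta+U-1+g\,\bar\varrho*\xi+C_\eps/\la,\qquad g=\sigma\la^{d/4-1}.\]
Here $U=V/\la$, and $\xi$ now denotes the rescaled noise, which is again standard and white. The probability density $\bar\varrho$ is supported in the ball of radius $\la^{-1/2}$. We set
\begin{equation}\label{eq:parameters}
\begin{gathered}
R=\la^{1/200},\qquad\delta=\la^{-1/5}=R^{-40},\qquad\rho=R(\log\la)^2,\\
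B=B_\rho,\qquad B^+=B_{\rho+1},\qquad b=|B|,
\end{gathered}
\end{equation}
and note that $g\leq\sigma R^{-50}$. We also set
\[(\alpha,\theta)=\begin{cases}(R^{-1/2},0)&d=1,\\(R^{-1},0)&d=2,\\(R^{-1},1/3)&d=3.\end{cases}\]
To focus on the vicinity of $x_0$ without imposing a boundary condition there, we use the weight
\[h(y)=\exp\big(-\sqrt{1+|y|^2/R^2}\,\big)+\e^{-(\log\la)^2}.\]
It satisfies $h\leq1$, $|\nabla h|\leq h/R$ and $|\nabla^2h|\leq Ch/R^2$. Define
\[M=h^{-1/2}\cL h^{-1/2},\qquad\tn u^2=\|u\|_2^2+R^2\|Mu\|_2^2.\]
The operator $M$ is self-adjoint, bounded below, and has compact resolvent. By the min-max principle, it has exactly $\cN(\la)$ nonpositive eigenvalues.

\begin{proposition}\label{prop:local}
There are a constant $C_0$ and an event $\mathcal G$, whose complement has negligible probability, such that on $\mathcal G$ every $u$ in the domain of $M$ satisfies
\begin{align}
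\label{eq:L1}
&\sup_{B^+}u^2\leq C_0\alpha\tn u^2,\quad\text{and, if $d=3$,}\quad\|u\|_{L^8(B)}^2\leq C_0\alpha\tn u^2,\\
\label{eq:L2}
&|u(y)-u(y')|^2\leq C_0\big(|y-y'|+\delta^2\big)\tn u^2\qquad(y,y'\in B^+,\ |y-y'|\leq1),\\
\label{eq:L3}
&\int_{B^c}u^2\leq\tfrac1{100}\tn u^2.
\end{align}
Moreover, for every outcome, $u(y)^2\leq C_0\La_z^{d/2}\tn u^2$ whenever $|y|\leq dR$.
\end{proposition}

\subsubsection{An Intersection Inequality}

The last estimate is finite-dimensional, and it does not refer to the preceding notation. Let $B$ be a measurable set of finite volume $b$. Let $\mathcal V$ be a finite-dimensional real Hilbert space of functions whose domain contains $B$. Define $v_y\in\mathcal V$ by $u(y)=\langle v_y,u\rangle$. Suppose that, for some $a\in(0,1]$ and $\theta\geq0$, every unit vector $u\in\mathcal V$ satisfies
\begin{equation}\label{eq:hyp}
\frac12\leq\int_Bu^2\leq1,\qquad\sup_Bu^2\leq a,\qquad\int_Bu^4\leq a^{1+\theta}.
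\end{equation}
Given a white noise $\eta$ on $B$, let $\Xi$ be the random symmetric operator on $\mathcal V$ with $\langle u,\Xi u'\rangle=\int_Buu'\dd\eta$.

\begin{proposition}\label{prop:matrix}
Let $X=X_0+\Xi$, where $X_0$ is any deterministic symmetric operator on $\mathcal V$. There is a universal constant $C$ such that, for $0<w\leq a^{1/2+\theta/10}$,
\[\E\int_B\big\langle v_y,(1+X^2/w^2)^{-1}v_y\big\rangle^2\dd y\leq C\,w\,b\,a^{3/2+\theta/20}.\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:pam}}

View $z+[-5,5)^d$ as a torus carrying the restriction of $\xi$. Its mollification agrees with $\xi_\eps$ on $z+[-4,4]^d$. On this torus, let $u$ solve the PAM
\[\partial_tu=\Delta u-(\sigma\xi_\eps+C_\eps)u,\qquad u(0,\cdot)=1.\]
We claim that there is $\mathsf M\geq1$, with all moments bounded uniformly in $\eps$, such that
\begin{equation}\label{eq:short}
\sup_{t\leq\tau}\|u(t,\cdot)-1\|_\infty\leq\mathsf M\tau^{9/40}\qquad\text{whenever }\mathsf M\tau^{9/40}\leq\tfrac12.
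\end{equation}

This follows from two known facts about the regularity structure of the PAM, in which the noise symbol $\boldsymbol\Xi$ has degree $-d/2-1/50$.
\begin{enumerate}
\item[(a)] The norm of the renormalized model has moments of all orders, uniformly in $\eps$. Moreover, $u$ is the coefficient of $\mathbf 1$ in the solution of $\mathsf U=\mathbf 1-\sigma\mathcal P\mathbf 1_{t>0}(\boldsymbol\Xi\mathsf U)$, where $\mathcal P$ is the lifted heat operator. See \cite[Sections 9.1 and 10.4]{Hairer} for $d=2$, \cite{HL18} for $d=3$, and \cite{CH} for the general moment bound. No renormalization is needed for $d=1$.
\item[(b)] On the space $\mathcal D^{8/5,0}$ of modelled distributions over $[0,\tau]$, with $\tau\leq1$, the map $\mathsf U\mapsto\mathcal P\mathbf 1_{t>0}(\boldsymbol\Xi\mathsf U)$ has norm at most $C\tau^{9/40}$, uniformly over bounded sets of models. This is \cite[Theorem 7.1 and Lemma 7.3]{Hairer}, which applies because $2-d/2-1/50>9/20$.
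\end{enumerate}
The constants used in (a) may differ from $C_\eps$ by a bounded amount. This multiplies $u$ by $\e^{O(t)}$ and does not affect the claim.

Let $\mathsf M_0$ be one plus the norm of the model. Dividing the noise by $\mathsf M_0$ puts the model in a fixed bounded set and replaces $\sigma$ by $\sigma\mathsf M_0$. By (b) and a Neumann series, $\|\mathsf U-\mathbf 1\|\leq C\mathsf M_0\tau^{9/40}$ as soon as the right side is small. The norm of $\mathcal D^{8/5,0}$ dominates the supremum of the coefficient of $\mathbf 1$, so \eqref{eq:short} follows.

Now put $\phi=\La\int_0^{1/\La}u(t,\cdot)\dd t$. Then
\[(-\Delta+\sigma\xi_\eps+C_\eps)\phi=\La\big(1-u(1/\La,\cdot)\big).\]
Since $9/40=1/5+1/40$, the proposition holds with $\La_z=\max\{(2\mathsf M)^{40},\delta_0^{-5}\}$.\qed

\subsection{Proof of Proposition \ref{prop:global}}\label{sec:proofglobal}

Take smooth functions $\chi_z$ supported in $z+(-1,1)^d$, with $\sum_z\chi_z^2=1$ and $\sum_z|\nabla\chi_z|^2\leq C$. Let $V_z$ be the infimum of $V$ on that cube, and let $\phi_z$ be given by Proposition \ref{prop:pam} with $\La=\La_z$. The IMS localization formula and \eqref{eq:conjugate} give, for $\psi\in H_0^1(D_L)$,
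\begin{equation}\label{eq:IMS}
\langle\psi,H_{L,\eps}\psi\rangle\geq\sum_z\Big(\tfrac14\|\nabla(\chi_z\psi/\phi_z)\|_2^2+(V_z-\La_z-C)\|\chi_z\psi\|_2^2\Big).
\end{equation}
Thus the lowest eigenvalue is at least $\inf_z(V_z-\La_z-C)$, whose negative part is tight. By the Weyl bound for the Dirichlet Laplacian on each cube,
\begin{equation}\label{eq:count}
N_{L,\eps}(\mu)\leq C\sum_z(\mu+\La_z+C-V_z)_+^{d/2}.
\end{equation}
Minkowski's inequality, \eqref{eq:growth} and the moments of $\La_z$ then give the moment bound in (1).

For the lower bound, \eqref{eq:growth} provides at least $c\la^{d/\kappa}$ disjoint unit cubes in $D_L$ on which $V\leq\la/2$. With probability at least $1/2$, a given cube has $\La_z\leq\la$. In that case, \eqref{eq:conjugate} shows that it has at least $c\la^{d/2}$ Dirichlet eigenvalues below $\la$. This proves (1).

For (2), note that subtracting $(s/\sigma)\mathbf 1_{D_{\ell+1}}$ from $\xi$ lowers every eigenvalue of $H_{\ell,\eps}$ by $s$. The Cameron--Martin formula therefore gives
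\[\frac{\mathrm d}{\mathrm d\mu}\E[\cN^0(\mu)]=-\sigma^{-1}\E\big[\cN^0(\mu)\,\xi(\mathbf 1_{D_{\ell+1}})\big].\]
The Cauchy--Schwarz inequality yields \eqref{eq:score}.

We turn to (3). Choose $A$ so that $V_z\geq12\la$ whenever $z+[-1,1]^d$ meets $D_{\ell/2}^c$. Let $\mathcal A$ be the event that $\La_z\leq\la+(V_z)_+/2$ for all $z$. Its complement has negligible probability. On $\mathcal A$, we have $\cN(2\la)\lesssim\la^\nu$ by \eqref{eq:count}. By \eqref{eq:IMS}, we also have $\langle\psi,H_{L,\eps}\psi\rangle\geq4\la\|\psi\|_2^2$ if $\psi$ vanishes on $D_{\ell/2}$.

Let $\psi$ be a normalized eigenfunction with eigenvalue $\mu'\leq2\la$, and let $\chi$ be a Lipschitz function vanishing on $D_{\ell/2}$. Then
\[2\la\|\chi\psi\|_2^2\leq\langle\chi\psi,(H_{L,\eps}-\mu')\chi\psi\rangle=\|\psi\nabla\chi\|_2^2.\]
Iterating with $n$ nested cutoffs gives $\int_{D_{3\ell/4}^c}\psi^2\leq C_n\la^{-n}$.

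Now fix $\mu\leq2\la$, and let $\psi$ be a unit vector in the span of the eigenfunctions with eigenvalue at most $\mu$. Then $\int_{D_{3\ell/4}^c}\psi^2\leq C_n\la^{\nu-n}$. Take $\chi^2+\bar\chi^2=1$, with bounded gradients, where $\chi=1$ on $D_{3\ell/4}$ and $\chi$ is supported in $D_\ell$. Since $\langle\bar\chi\psi,(H_{L,\eps}-\mu)\bar\chi\psi\rangle\geq0$, the IMS formula gives $\langle\chi\psi,(H_{L,\eps}-\mu)\chi\psi\rangle\leq C_n\la^{\nu-n}$. Also $\|\chi\psi\|_2\geq1/2$. By the min-max principle, for each $p$ and all large $\la$,
\[\cN^0(\mu)\leq\cN(\mu)\leq\cN^0(\mu+\la^{-p})\qquad\text{on $\mathcal A$, for all $\mu\leq2\la$}.\]
By (1) and (2), the function $\E[\cN^0(\cdot)]$ is Lipschitz on $[0,2\la]$, with a constant polynomial in $\la$. Both events
\[\{\cN(\mu)\neq\cN^0(\mu)\}\qquad\text{and}\qquad\{\cN(\la+s)\neq\cN(\la-2s)\},\quad s=\la\e^{-(\log\la)^2/4},\]
thus have negligible probability, by Markov's inequality. Together with the moment bounds in (1), this proves (3).\qed

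\subsection{Proof of Proposition \ref{prop:local}}

Let
\[\mathcal G=\{\La_z\leq\la\}\cap\{\|\cL^{-1}\|\leq\e^{(\log\la)^2/4}\}.\]
Its complement has negligible probability by Propositions \ref{prop:pam} and \ref{prop:global}-(3). Write $\psi=h^{-1/2}u$, so that $\cL\psi=\sqrt h\,Mu$. Outside $B$ we have $h\leq2\e^{-(\log\la)^2}$. Hence, on $\mathcal G$,
\[\int_{B^c}u^2\leq2\e^{-(\log\la)^2}\|\cL^{-1}\|^2\|Mu\|_2^2,\]
which gives \eqref{eq:L3}.

Take $\phi$ from Proposition \ref{prop:pam} with $\La=\la$, and let $v=\psi/\phi$. On $B_{3\rho}$ we have $|\phi-1|\leq\delta$. By \eqref{eq:regular}, the oscillation of $U$ there is $O(\rho\la^{-1/2})=O(\delta)$. Put $E=1-U(0)$, which is bounded by \eqref{eq:growth}. Then \eqref{eq:conjugate} reads
\begin{equation}\label{eq:v}
-\dv(\phi^2\nabla v)-\big(E+O(\delta)\big)v=\phi\sqrt h\,Mu\qquad\text{on }B_{3\rho}.
\end{equation}
The weight $h$ varies by a bounded factor on balls of radius $2$. Applying Lemma \ref{lem:meyers} on such balls and summing, we get
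\begin{equation}\label{eq:W16}
\|\sqrt h\,v\|_{W^{1,p}(B_{2\rho})}+\|\sqrt h\,\nabla v\|_{L^p(B_{2\rho})}\leq C\tn u,\qquad p\in\{2,6\}.
\end{equation}
Since $u=\phi\sqrt h\,v$, and $W^{1,6}$ embeds in $C^{1/2}$ for $d\leq3$, this proves \eqref{eq:L2}.

For \eqref{eq:L1}, let $m=\chi\sqrt h$, where $\chi=1$ on $B^+$, $\chi$ is supported in $B_{2\rho}$, and $|\nabla m|+|\Delta m|\leq C\sqrt h/R$. Let $\zeta=E+\ii/R$. A direct calculation from \eqref{eq:v} gives $(-\Delta-\zeta)(mv)=F+\dv J$ on $\R^d$, where
\begin{align*}
F&=m\phi\sqrt h\,Mu+O(1/R)\,mv-(1+\phi^2)\nabla m\cdot\nabla v-v\Delta m,\\
J&=m(\phi^2-1)\nabla v.
\end{align*}
By \eqref{eq:W16}, we have $\|F\|_2\leq C\tn u/R$ and $\|J\|_2+\|J\|_6\leq C\delta\tn u$.

Let $T=(-\Delta-\zeta)^{-1}$. From $T=(1-\Delta)^{-1}\big(1+(1+\zeta)T\big)$, the bound $\|T\|_{H^{-1}\to L^2}\leq CR$, and the embedding $H^2\subset W^{1,6}$, we obtain
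\[\|T\dv J\|_{W^{1,6}}\leq C\delta R\tn u.\]
Since $W^{1,6}\subset L^8\cap L^\infty$ and $\delta R=R^{-39}$, this term satisfies \eqref{eq:L1}.

Next, $TT^*$ is convolution with $R\,k$, where $k$ is the imaginary part of the kernel of $T$. By Young's inequality, $\|T\|_{L^2\to L^p}^2\leq R\|k\|_{p/2}$. Uniformly over bounded $E$,
\[\|k\|_\infty=\frac1{(2\pi)^d}\int_{\R^d}\frac{R^{-1}\dd\omega}{(|\omega|^2-E)^2+R^{-2}}\leq\begin{cases}CR^{1/2}&d=1,\\C&d=2,3.\end{cases}\]
For $d=3$, the explicit kernel also gives $|k(y)|\leq1/(4\pi|y|)$, so $\|k\|_4\leq C$. Thus $\|TF\|_p^2\leq C\alpha\tn u^2$ for $p=\infty$, and also for $p=8$ when $d=3$. As $u=\phi mv$ on $B^+$, this proves \eqref{eq:L1}.

For the last claim, take $\phi$ with $\La=\max\{\La_z,\la\}$ instead. The zeroth-order coefficient in \eqref{eq:v} is then $O(\La/\la)$. Rescale Lemma \ref{lem:meyers} to a ball of radius $(\la/\La)^{1/2}$ about $y$, and use that $h\geq c$ on $B_{dR+2}$. This gives $u(y)^2\leq C(\La/\la)^{d/2}\tn u^2\leq C\La_z^{d/2}\tn u^2$.\qed

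\subsection{Proof of Proposition \ref{prop:matrix}}

All integrals in $y$ are over $B$. Put $r=ab$ and $\pi_y=v_yv_y^{\top}$. By \eqref{eq:hyp}, we have $\|v_y\|^2\leq a$ and $\frac12\leq\int\pi_y\dd y\leq1$. Hence
\[\dim\mathcal V\leq2r,\qquad\E\|\Xi\|_{\mathrm{HS}}^2=\int\|v_y\|^4\dd y\leq ra.\]
For $s>0$, define
\[G=G(s)=(X-\ii s)^{-1},\qquad m_y(s)=v_y^\top G(s)v_y,\qquad\mathsf I(s)=\E\int\big(\Imm m_y(s)\big)^2\dd y.\]
The quantity to be bounded is $w^2\mathsf I(w)$. Set $\epsilon=a^{\theta/10}$ and $s_0=\epsilon\sqrt a$.

\subsubsection*{Step 1: Wide windows}
We show that
\begin{equation}\label{eq:wide}
\mathsf I(s)\leq\min\{4r,\,ra/s^2\},\qquad s\geq s_0.
\end{equation}
The second bound follows from $|m_y|\leq a/s$. For the first, write $\bar m_y=\E[m_y]$. The derivative of $m_y$ with respect to $\eta(y')$ is $-(v_y^\top Gv_{y'})^2$. The $L^4$ bound in \eqref{eq:hyp} extends to complex vectors, so the Gaussian Poincar\'e inequality gives
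\begin{equation}\label{eq:varm}
\E|m_y-\bar m_y|^2\leq\E\int|v_y^\top Gv_{y'}|^4\dd y'\leq a^{1+\theta}\,\E\|Gv_y\|^4\leq a^{3+\theta}s^{-4}.
\end{equation}
Gaussian integration by parts gives $\E[\Xi G]=-\E\int m_y\pi_yG\dd y$. Therefore $\E[G]=G_*(1+\mathcal E)$, where
\[G_*=\Big(X_0-\ii s-\int\bar m_y\pi_y\dd y\Big)^{-1},\qquad\mathcal E=\E\int(m_y-\bar m_y)\pi_yG\dd y.\]
Let $Y=\int(\Imm\bar m_y)\pi_y\dd y$, so that $0\leq Y\leq a/s$. The imaginary part of $G_*^{-1}$ is $-(s+Y)$. Consequently, $\|G_*\|\leq1/s$ and $\|Y^{1/2}G_*Y^{1/2}\|\leq1$. By \eqref{eq:varm}, the trace norm of $\mathcal E$ is at most $b\,a^{(3+\theta)/2}s^{-2}\cdot a/s$. It follows that
\[\int(\Imm\bar m_y)^2\dd y=\Imm\Tr\big[Y\,\E[G]\big]\leq\dim\mathcal V+r\,a^{(5+\theta)/2}s^{-5}\leq3r.\]
Finally, the integral of \eqref{eq:varm} over $B$ is at most $ra^{3\theta/5}\leq r$. This proves \eqref{eq:wide}.

\subsubsection*{Step 2: Narrow windows}
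Let $w\leq s_0$, and define
\[f(t)=\arctan(t/w)-\arctan(t/s_0),\qquad p(t)=\frac w{t^2+w^2}.\]
Write $f[t,t']$ for the divided difference of $f$. We claim that
\begin{equation}\label{eq:divided}
w\,p(t)p(t')\leq f[t,t']+\frac{Cs_0}{(|t|+s_0)(|t'|+s_0)},\qquad t,t'\in\R.
\end{equation}

Suppose first that $t$ and $t'$ have opposite signs and $|t|,|t'|\geq s_0$. Since $f$ is odd and nonnegative on $[0,\infty)$, we have $f[t,t']\geq0$. The left side of \eqref{eq:divided} is at most $s_0/|tt'|$, so the claim holds.

In the remaining cases we treat the two arctangents separately. The divided difference of $\arctan(\cdot/w)$ is the mean of $p$ between $t$ and $t'$. It is at least $\min\{p(t),p(t')\}\geq w\,p(t)p(t')$. The divided difference of $\arctan(\cdot/s_0)$ is at most the last term of \eqref{eq:divided}. For equal signs, this follows by averaging the bound $2s_0/(|\cdot|+s_0)^2$ on its derivative. For opposite signs with, say, $|t|\leq s_0$, it follows from the bound $\min\{1/s_0,\pi/|t'|\}$. This proves \eqref{eq:divided}.

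Let $(\mu_k,u_k)$ be the eigenpairs of $X$. Gaussian integration by parts and the formula for the derivative of a matrix function \cite[Theorem V.3.3]{Bhatia} give
\[\E\Tr[\Xi f(X)]=\E\int\sum_{k,l}f[\mu_k,\mu_l]\,u_k(y)^2u_l(y)^2\dd y.\]
All the weights $u_k(y)^2u_l(y)^2$ are nonnegative. Moreover,
\[\Imm m_y(w)=\sum_kp(\mu_k)u_k(y)^2,\qquad\sum_k\frac{u_k(y)^2}{|\mu_k|+s_0}\leq\int_{s_0}^\infty\Imm m_y(s)\,\frac{\mathrm ds}s.\]
Thus \eqref{eq:divided} and Minkowski's inequality imply
\begin{equation}\label{eq:repulsion}
w\,\mathsf I(w)\leq\E\Tr[\Xi f(X)]+Cs_0\Big(\int_{s_0}^\infty\sqrt{\mathsf I(s)}\,\frac{\mathrm ds}s\Big)^2.
\end{equation}

By \eqref{eq:wide}, the last term is at most $Cr\sqrt a\,\epsilon\,(1+\log(1/\epsilon))^2\leq Cr\sqrt{a\epsilon}$. For the first term, we use $f(t)^2\leq Cs_0^2/(t^2+s_0^2)$, which gives
\[\E\Tr[f(X)^2]\leq Cs_0\,\E\int\Imm m_y(s_0)\dd y\leq Cs_0\sqrt{b\,\mathsf I(s_0)}\leq C\epsilon r.\]
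By the Cauchy--Schwarz inequality, $\E\Tr[\Xi f(X)]\leq C\sqrt{ra}\sqrt{\epsilon r}$. Hence $w\,\mathsf I(w)\leq Cr\sqrt{a\epsilon}=Cba^{3/2+\theta/20}$.\qed

\section{Proof of Theorem \ref{thm:main} Part 1: The Variance Bound}\label{sec:variance}

In this section we prove that, uniformly in $L\geq2\ell$ and $\eps\leq1/\la$,
\begin{equation}\label{eq:uniform}
\Var[\cN(\la)]\lesssim(\log\la)^{3d}\la^{\nu-\gamma_d}.
\end{equation}

\subsection{Outline}

Tile $\R^d$ by cubes of side $R/\sqrt\la$. For a tile $Q$, let $\Var_Q$ denote the variance conditional on the noise outside $Q$. Fix a tile that meets $D_{\ell+1}$, and use the notation of Section \ref{sec:block} with $x_0$ its center. Let $(\mu_k,u_k)$ be the eigenpairs of $M$, and set
\[w=g\,b^{-1/2},\qquad P(y)=\sum_{|\mu_k|\leq w}u_k(y)^2.\]
Equivalently, $P(y)$ is the maximum of $u(y)^2$ over unit vectors $u$ in the range of $\mathbf 1_{[-w,w]}(M)$. Such vectors satisfy $\tn u^2\leq2$. We need two lemmas.

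\begin{lemma}\label{lem:intersection}
$\displaystyle\E\big[\Var_Q[\cN(\la)]\big]\lesssim1+b\,\E\Big[\mathbf 1_{\mathcal G}\int_BP^2\Big].$
\end{lemma}

\begin{lemma}\label{lem:reduction}
$\displaystyle\E\Big[\mathbf 1_{\mathcal G}\int_BP^2\Big]\lesssim b^{1/2}\alpha^{3/2+\theta/20}.$
\end{lemma}

Assuming these, we apply the Efron--Stein inequality. The independent variables are the noises in the $O(\la^\nu R^{-d})$ tiles that meet $D_{\ell+1}$, together with one variable for all the remaining noise. Since $\cN^0(\la)$ does not depend on that last variable, its contribution is at most $\E[(\cN(\la)-\cN^0(\la))^2]$. This is negligible by Proposition \ref{prop:global}-(3). Recalling that $b\asymp R^d(\log\la)^{2d}$, we get
\[\Var[\cN(\la)]\lesssim\la^\nu R^{-d}b^{3/2}\alpha^{3/2+\theta/20}\asymp\la^\nu(\log\la)^{3d}\times\begin{cases}R^{-1/4}&d=1,\\R^{-1/2}&d=2,\\R^{-1/60}&d=3.\end{cases}\]
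Since $R=\la^{1/200}$, this is \eqref{eq:uniform}.

\subsection{Proof of Lemma \ref{lem:intersection}}

Let $f_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-w]$ and to $0$ on $[w,\infty)$, with $|f_0'|\leq1/w$. Set
\[\widetilde\cN=\Tr[f_0(M)],\qquad\mathcal K=\#\{k:|\mu_k|\leq w\}.\]
Since $\cN(\la)$ counts the nonpositive eigenvalues of $M$, we have $|\cN(\la)-\widetilde\cN|\leq\mathcal K$. It therefore suffices to bound $\E[\mathcal K^2]$ and $\E[\Var_Q[\widetilde\cN]]$.

On $\mathcal G$, \eqref{eq:L3} gives $\mathcal K\leq2\int_BP$, so $\mathcal K^2\leq4b\int_BP^2$. For every outcome, $\mathcal K$ is at most the number of nonpositive eigenvalues of $\cL-wh$, which is at most $\cN(2\la)$. Thus $\E[\mathbf 1_{\mathcal G^c}\mathcal K^2]$ is negligible.

For fixed $L$ and $\eps$, the variable $\widetilde\cN$ is a $C^1$ function of the continuous field $\bar\varrho*\xi$ on the box, and it grows at most polynomially together with its derivative. Its gradient with respect to $\xi$ is
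\[g\,\bar\varrho*\Big(h^{-1}\sum_kf_0'(\mu_k)u_k^2\Big).\]
In the variable $y$, the unit neighborhood of $Q$ lies in $B_{dR}$, where $h\geq c$. The Gaussian Poincar\'e inequality gives
\[\E\big[\Var_Q[\widetilde\cN]\big]\leq\frac{Cg^2}{w^2}\,\E\int_{B_{dR}}P^2=Cb\,\E\int_{B_{dR}}P^2.\]
By the last claim of Proposition \ref{prop:local}, $P\leq C\La_z^{d/2}$ on $B_{dR}$. Hence the contribution of $\mathcal G^c$ is negligible.\qed

\subsection{Proof of Lemma \ref{lem:reduction}}

We split off a smooth part of the noise in $B$ and condition on the rest. We then compress $M$ to a finite-dimensional space, on which that smooth part acts almost as a white noise.

\subsubsection*{Step 1: Splitting the noise}
Let $K=R^{13}$, and let $\vartheta=K^d\varrho(K\,\cdot)$. Let $\eta$ be a white noise, and define
\[\xi''=\tfrac12h\cdot\big(\vartheta*(\mathbf 1_B\eta)\big).\]
The covariance operator of $\xi''$ is at most $1/4$ times the identity. We may therefore realize $\xi=\xi'+\xi''$, where $\xi'$ is a centered Gaussian field independent of $\eta$. Accordingly,
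\[M=M_0+Z,\qquad Z=g\,h^{-1}\,\bar\varrho*\xi'',\]
where $M_0$ depends only on $\xi'$.

Since $h$ varies slowly, $\|Z\|_\infty\leq g\|\vartheta*(\mathbf 1_B\eta)\|_\infty$. The field on the right is smooth at scale $1/K$, is supported in $B^+$, and has variance at most $CK^d\leq CR^{39}$. By the standard tail bound for Gaussian suprema, the event
\[\mathcal Z=\{\|Z\|_\infty\leq\omega\},\qquad\omega=gR^{20},\]
fails with negligible probability. From \eqref{eq:parameters} and $b\leq R^{3.1}$, we get for large $\la$ that
\begin{equation}\label{eq:small}
w\leq\omega\leq1/R,\qquad2\omega^2R\leq w.
\end{equation}

Let $\tn\cdot_0$ be defined as $\tn\cdot$, with $M_0$ in place of $M$. On $\mathcal Z$ we have $\tn u^2\leq3\tn u_0^2$. Let $\mathcal G_0$ be the event that \eqref{eq:L1}--\eqref{eq:L3} hold for all $u$, with $3\tn u_0^2$ in place of $\tn u^2$. Then $\mathcal G_0$ depends only on $\xi'$, and it contains $\mathcal G\cap\mathcal Z$.

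\subsubsection*{Step 2: The finite-dimensional model}
Condition on an outcome of $\xi'$ in $\mathcal G_0$. Let $\Pi=\mathbf 1_{[-1/R,1/R]}(M_0)$, and let $\mathcal V$ be its range. Unit vectors of $\mathcal V$ satisfy $\tn u_0^2\leq2$. Hence \eqref{eq:hyp} holds with $a=6C_0\alpha$ and our choice of $\theta$. For $d=3$, this uses
\[\int_Bu^4\leq\Big(\int_Bu^2\Big)^{2/3}\Big(\int_Bu^8\Big)^{1/3}\leq a^{4/3}.\]
In particular, $\dim\mathcal V\leq2b$. Let $\Xi$ be the operator on $\mathcal V$ built from $\eta$ as in Proposition \ref{prop:matrix}, and set
\[\widehat M=\Pi M_0\Pi+\tfrac g2\Xi,\qquad\widehat P(y)=\big\langle v_y,(1+\widehat M^2/w^2)^{-1}v_y\big\rangle.\]
We apply that proposition to $X=(2/g)\widehat M$ with window $2w/g=2b^{-1/2}$. For large $\la$, this window is less than $a^{1/2+\theta/10}$ in each dimension. We obtain
\begin{equation}\label{eq:model}
\E\Big[\mathbf 1_{\mathcal G_0}\int_B\widehat P^2\Big]\lesssim b^{1/2}\alpha^{3/2+\theta/20}.
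\end{equation}

Next, we compare $\widehat M$ with $\Pi M\Pi$. For unit vectors $u,u'\in\mathcal V$,
\[\langle u,Zu'\rangle=\frac g2\int_B\Big(\int\mathsf k(x,y)\,u(x)u'(x)\dd x\Big)\dd\eta(y),\]
where
\[\mathsf k(x,y)=\int\bar\varrho(x-x')\,\frac{h(x')}{h(x)}\,\vartheta(x'-y)\dd x'.\]
This kernel is nonnegative and vanishes for $|x-y|>2/K$. Also, $\int\mathsf k(x,y)\dd x=1+O(1/K)$. By \eqref{eq:L1} and \eqref{eq:L2}, the inner integral above equals $u(y)u'(y)+O(K^{-1/2})$. Therefore, given $\xi'$, the operator $\Pi M\Pi-\widehat M$ is centered Gaussian, and
\[\E\big[\|\Pi M\Pi-\widehat M\|_{\mathrm{HS}}^2\,\big|\,\xi'\big]\leq C(\dim\mathcal V)^2g^2b/K\leq Cw^2b^4/K\leq w^2R^{-1/2}.\]
By Gaussian concentration, the event $\mathcal D=\{\|\Pi M\Pi-\widehat M\|\leq w\}$ fails on $\mathcal G_0$ with negligible probability.

\subsubsection*{Step 3: Comparing the spectral densities}
Work on $\mathcal G\cap\mathcal Z\cap\mathcal D$. Let $u$ be a unit vector in the range of $\mathbf 1_{[-w,w]}(M)$, and let $u^\perp=u-\Pi u$. We have $\|M_0u\|_2\leq w+\omega\leq2\omega$. Hence $\|M_0u^\perp\|_2\leq2\omega$ and $\|u^\perp\|_2\leq2\omega R$. By \eqref{eq:L1},
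\[u^\perp(y)^2\leq C\omega^2R^2,\qquad y\in B.\]
Since $\Pi M\Pi u=\Pi Mu-\Pi Zu^\perp$, \eqref{eq:small} gives
\[\|\widehat M\Pi u\|_2\leq w+2\omega^2R+w\leq3w.\]
By the Cauchy--Schwarz inequality,
\[(\Pi u)(y)^2\leq\widehat P(y)\,\big\langle\Pi u,(1+\widehat M^2/w^2)\Pi u\big\rangle\leq10\widehat P(y).\]
Maximizing over $u$, we conclude that $P\leq20\widehat P+C\omega^2R^2$ on $B$.

The second term contributes at most $Cb\,\omega^4R^4\lesssim R^{-100}$ to $\int_BP^2$. The rest of $\mathcal G$ has negligible probability, and there $P\leq C$ on $B$ by \eqref{eq:L1}. The lemma now follows from \eqref{eq:model}.\qed

\section{Proof of Theorem \ref{thm:main} Part 2: Limits and the Lower Bound}\label{sec:limits}

\subsection{Proof of Proposition \ref{prop:construction}}

As $\eps\to0$ and then $L\to\infty$, the $k$th eigenvalue of $H_{L,\eps}$ converges to $\la_k$ in probability. The tightness in Proposition \ref{prop:global}-(1) gives $\la_1>-\infty$. The moment bound there and Fatou's lemma give
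\[\E[N(\la)^p]^{1/p}\leq C_p(\la+1)^\nu,\qquad\la\geq0.\]
In particular, $\la_k\to\infty$. If $\la$ is not an atom of any $\la_k$, then $N_{L,\eps}(\la)\to N(\la)$ in probability. The convergence also holds in $L^2$, by the same moment bound.\qed

\subsection{The Mean and the Upper Bound}

By Proposition \ref{prop:construction}, the estimates on the mean in Proposition \ref{prop:global}-(1) and the estimate \eqref{eq:uniform} pass to $N(\la)$ for all but countably many large $\la$. They extend to the remaining values because $N(\mu)\to N(\la)$ in $L^2$ as $\mu\downarrow\la$. This proves $\E[N(\la)]\asymp\la^\nu$ and \eqref{eq:upper}.

\subsection{The Lower Bound}

By Proposition \ref{prop:global}-(1) and -(3), there is a constant $a_0\in(0,1)$ such that $\E[\cN^0(\la)]-\E[\cN^0(a_0\la)]\gtrsim\la^\nu$. Integrating \eqref{eq:score} and using Proposition \ref{prop:global}-(3) again, we get
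\[\int_{a_0\la}^\la\sqrt{\Var[\cN(\mu)]}\dd\mu\gtrsim\la^{\nu-d/(2\kappa)}.\]
By Proposition \ref{prop:construction} and dominated convergence, the same holds with $N$ in place of $\cN$. Consequently,
\[\sup_{a_0\la\leq\mu\leq\la}\Var[N(\mu)]\gtrsim\la^{2\nu-d/\kappa-2}=\la^{\nu+d/2-2}.\]
Dividing by $\E[N(\mu)]\asymp\la^\nu$ gives \eqref{eq:lower}, which completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
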